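\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\HSpin}{\mathrm{HSpin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
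\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Epsilon dichotomy for strongly tempered spherical varieties]{A Uniform Proof of the Epsilon Dichotomy Theorem for Some Strongly Tempered Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For nine strongly tempered spherical varieties, Wan and Zhang deduced the epsilon dichotomy conjecture for induced and endoscopic $L$-packets from its weak form for smaller models. We give a short proof of their theorem. One identity, which requires no explicit transfer factor, replaces the separate study of each Levi subgroup and each endoscopic group.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $F\neq\BC$ be a local field of characteristic zero, $G$ a connected reductive $F$-group, $H$ a spherical subgroup, and $\chi$ a unitary character of $H(F)$. An irreducible smooth representation $\pi$ of $G(F)$ is \emph{distinguished} if
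$$m(\pi)=\dim\Hom_{H(F)}(\pi,\chi)$$
is nonzero. For the Bessel models of classical groups, Gan, Gross and Prasad \cite{GGP} predicted that a tempered Vogan packet has exactly one distinguished member, and that root numbers single it out. Waldspurger \cite{W1,W2} proved this for $p$-adic orthogonal groups. He expressed $m(\pi)$ through the character of $\pi$ and then applied endoscopy to this multiplicity formula. Beuzart-Plessis \cite{BP1,BP2} carried the method over to unitary groups.

Wan and Zhang \cite{WZ} stated a conjecture of the same kind for ten further models. Their main theorem \cite[Theorem 1.10]{WZ} concerns nine of them. Its proof takes the models one at a time and evaluates the multiplicity formula on every maximal Levi subgroup and every elliptic endoscopic group, using explicit conjugacy classes and transfer factors. They later observed that no general rule was available for the model of the endoscopic group that such a computation produces \cite[\S2.5]{WZ2}.

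In this paper we prove such a rule for these nine models, and we derive the theorem from it.

\subsection{The conjectures and main results}

Table \ref{tab:models} lists the nine models and the two auxiliary models $2'$ and $3'$ of \cite{WZ}. The character $\chi$ is generic on the unipotent group $U$ and trivial on the reductive part of $H$. The superscript $0$ means that the similitude factors agree. From now on \emph{$G$ and $H$ denote the quotients of the listed groups by $Z_G\cap H$}. Then $V$ is a symplectic representation of ${}^LG$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $G$ & $H$ & $V$ & smaller models\\ \hline
1 & $\GL_4\times\GL_2$ & $\GL_2\times\GL_2$ & $\wedge^2\otimes\std_2$ & \\
2 & $\GU_4\times\GU_2$ & $(\GU_2\times\GU_2)^0$ & $(\wedge^2\otimes\std_2)\oplus\std_4\oplus\std_4^\vee$ & \\
3 & $\GSp_6\times\GSp_4$ & $(\GSp_4\times\GSp_2)^0$ & $\Spin_7\otimes\Spin_5$ & $3'$, 7\\
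4 & $\GL_6$ & $\GL_2\ltimes U$ & $\wedge^3$ & 1\\
5 & $\GU_6$ & $\GU_2\ltimes U$ & $\wedge^3$ & $2'$\\
6 & $\GSp_{10}$ & $\GL_2\ltimes U$ & $\Spin_{11}$ & 7, 8\\
7 & $\GSp_6\times\GL_2$ & $\GL_2\ltimes U$ & $\Spin_7\otimes\std_2$ & \\
8 & $\GSO_8\times\GL_2$ & $\GL_2\ltimes U$ & $\HSpin_8\otimes\std_2$ & 1\\
9 & $\GSO_{12}$ & $\GL_2\ltimes U$ & $\HSpin_{12}$ & 4, 8\\ \hline
$2'$ & $\GU_4\times\GU_2$ & $\GU_2\ltimes U$ & $\wedge^2\otimes\std_2$ & \\
$3'$ & $\GSp_4\times\GL_2\times\GL_2$ & $(\GL_2\times\GL_2)^0$ & $\Spin_5\otimes\std_2\otimes\std_2$ & \\ \hline
\end{tabular}
\medskip
\caption{}\label{tab:models}
\end{table}

Let $\phi$ be a tempered parameter of $G$, with Vogan packet $\Pi_\phi$, centralizer $Z_\phi\subset\hat G$ and component group $S_\phi$. Call a semisimple $s\in Z_\phi$ \emph{elliptic} if the endoscopic group it defines is elliptic. To such an $s$, Wan and Zhang attach the root number of the eigenspace $V^{s=-1}$, multiplied in some cases by an explicit sign. We write $\ve_\phi(V^{s=-1})$ for this number and recall it in Section \ref{sec:eps}. (In Model 1 they add $\std_4\oplus\std_4^\vee$ to $V$; we absorb its root number into the sign.)

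\begin{conj}[Epsilon dichotomy]\label{conj:main}
There is a quadratic character $\omega_{\phi,H}$ of $S_\phi$ such that $\omega_{\phi,H}(s)=\ve_\phi(V^{s=-1})$ for every elliptic $s\in Z_\phi$. It corresponds to the unique distinguished member of $\Pi_\phi$.
\end{conj}

\begin{conj}[Weak form, for all models but Model 2]\label{conj:weak}
The distinguished member of $\Pi_\phi$ is a representation of the quasi-split group if and only if $\ve_\phi(V)=1$.
\end{conj}

\begin{thm}[Wan--Zhang]\label{thm:main}
Let $(G,H)$ be one of Models 1--9. Assume the local Langlands conjecture (Section \ref{sec:llc}), and the multiplicity formula (Section \ref{sec:mult}) for $(G,H)$ and its smaller models. Assume Conjecture \ref{conj:weak} for the smaller models, if there are any. Then Conjecture \ref{conj:main} holds for a tempered parameter $\phi$ in each of the following cases.
\begin{enumerate}
\item $\Pi_\phi$ is not a discrete packet with $|\Pi_\phi(G)|=1$.
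\item $(G,H)$ is Model 1 or 2, and the central character of $\Pi_\phi$ is trivial.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:hyp}
Two hypotheses are read here in the form in which the proof in \cite{WZ} uses them, which is broader than their wording there.

(a) The local Langlands conjecture includes the usual compatibility with isogenies and restriction, (L3) below. This is used in \cite[\S\S4.2, 5.2, 6.2]{WZ}.

(b) For Model 9, both \cite[\S6.2]{WZ} and this paper apply the weak conjecture for Model 4 to representations $\tau\otimes\alpha^{-1}$ of the Levi subgroup $\GL_6\times\GL_1$. So we take that conjecture with the character $\alpha\circ\det$ of $\GL_2$ and the root number of $\wedge^3\tau\otimes\alpha^{-1}$, as in \cite[Conjecture 4.5]{WZ}. If $\alpha$ is a cube, twisting $\tau$ removes it; this always happens when $F$ has no primitive cube root of unity. In general we do not know how to reduce to $\alpha=1$. The twisted form cannot be bypassed: by Section \ref{sec:rank1}, it is equivalent to Conjecture \ref{conj:weak} for the induced packet.
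\end{rmk}

The idea of the proof is as follows. Let $\omega_\phi$ be the character of $S_\phi$ attached to the distinguished member, and let $z\in Z(\hat G)$ be the element that computes the Kottwitz sign. The multiplicity formula writes $\omega_\phi(zv)$ as a sum of integrals over anisotropic tori $S\subset H$, whose cocharacters are generated by weights of $V$. We add up all pure inner forms \emph{before} computing anything. Orthogonality of the characters of $H^1(F,S)$ then removes every term, except those whose weights occur in the fixed space $V^v$. When $v$ lies in one simple factor of $\hat G$, the transfer factors in the remaining terms are $1$ for formal reasons. Thus the model of the endoscopic group is the one attached to $V^v$. Since $v$ need not be elliptic, this also covers parabolic induction. For eight models the theorem now follows from branching rules. Model 2 needs one more step, a reduction to trivial central character by linearity.

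The combination of a multiplicity formula with endoscopy is due to Waldspurger \cite{W2}, and averaging over $H^1$ is the standard device of stabilization. As in \cite{WZ}, the starting cases are Prasad's theorems on trilinear forms and the Gan--Gross--Prasad conjecture in low rank. Our normalization of root numbers is a variant of the one in \cite{WZ2}, which is related to the anomaly condition of \cite{BZSV}. The new ingredients are Proposition \ref{prop:key} and the argument of Section \ref{sec:linear}. The latter also removes the multiplicity formula for Model $2'$, used in \cite[\S5.2]{WZ}, from the proof for Model 2.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes notation and states the hypotheses. Section \ref{sec:endo} proves the endoscopic relation, and Section \ref{sec:small} collects the cases of the weak conjecture that serve as input. We prove the theorem for Models 1 and 4--9 in Section \ref{sec:rank1}, for Model 3 in Section \ref{sec:GSp}, and for Model 2 in Section \ref{sec:GU}.

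\section{Preliminary}\label{sec:pre}

\subsection{Notation}\label{sec:notation}
Let $\Gamma$ be the absolute Galois group of $F$. For a quadratic field extension $K/F$, let $K^1$ be the norm one torus, and put $\delta(t)=|N_{K/F}(1-t)|$ for $t\in K^1$. Unitary groups are defined by a fixed extension $E/F$, with quadratic character $\eta$ and Galois group $\{1,\sigma\}$. Compact groups have volume one.

In this subsection $G$ is any quasi-split group. Let $\hat T_0\subset\hat G$ be the pinned torus, $X=X^*(\hat T_0)$, and $W$ the Weyl group. For an $F$-torus $S$, a \emph{class} $\lambda:S\to G$ is a $G(\bar F)$-conjugacy class of embeddings. We view it as a $W$-orbit of maps $X_*(S)\to X$, and call it \emph{rational} if it is $\Gamma$-stable. A rational class contains an $F$-embedding $j$ with quasi-split centralizer (see \cite[\S\S2--3]{Ko1}). We only consider $t\in S(F)$ in general position, so that $j(t)$ and $j(S)$ have the same centralizer.

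Let $\theta$ be a virtual character of an inner form of $G$. Let $x$ be semisimple with quasi-split connected centralizer $L$, and let $T$ be a maximal torus of a Borel $F$-subgroup of $L$, with absolute Weyl group $W_L$. Write $D^G$ for the Weyl discriminant and $c_\theta(x)$ for the average of the regular germs of $\theta$ at $x$. By \cite[Proposition 4.5.1]{BP2},
\begin{equation}\label{eq:germ}
C_\theta(x):=D^G(x)^{1/2}c_\theta(x)=\frac1{|W_L^\Gamma|}\lim_{x'\in T(F),\ x'\to x}D^G(x')^{1/2}\theta(x').
\end{equation}
If $\theta$ is stable, then $C_\theta(j(t))$ depends only on $\lambda$ and $t$. Indeed, two choices of $j$ are conjugate by an element that matches the Borel pairs of their centralizers, and such an element induces an $F$-isomorphism of the tori $T$.

\subsection{The dual groups}
Now let $G$ be as in Table \ref{tab:models}. We take ${}^LG=\hat G$ in the split cases and ${}^LG=\hat G\rtimes\{1,\sigma\}$ in the unitary cases. In Models 2 and $2'$,
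$$\hat G=\{(g,h,a)\in\GL_4\times\GL_2\times\GL_1:\det g\det h=1\},\qquad\sigma(g,h,a)=(g^*,h^*,a\det g),$$
where $g^*$ is the pinned form of ${}^tg^{-1}$. We write $e_1,\dots,e_4,f_1,f_2\in X$ for the diagonal entries of $g$ and $h$. Their sum is zero.

The center of $G$ is connected. Hence $\hat G_{der}$ is a product of special linear and spin groups $\hat G_i$, which we call the \emph{factors}. By Steinberg's theorem, the centralizer $\hat G_s$ of $s\in\hat T_0$ is connected, and its Weyl group is the stabilizer of $s$ in $W$. The torus $Z^0=(Z(\hat G)^\Gamma)^\circ$ acts trivially on $V$, and
\begin{equation}\label{eq:Zphi}
Z_\phi=Z^0\cdot\prod_i(Z_\phi\cap\hat G_i).
\end{equation}
(In Model 2, commuting with $\phi$ forces $\det g=1$.) Let $z=(2\rho)(-1)\in Z(\hat G)^\Gamma$, where $2\rho$ is the sum of the positive roots of $G$. It acts on $V$ by $-1$.

\begin{lemma}\label{lem:dual}
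\begin{enumerate}
\item[(a)] A semisimple $s\in Z_\phi$ is conjugate into $\hat T_0^\Gamma$. For $s\in\hat T_0^\Gamma$, the centralizer of $s$ in ${}^LG$, with its given splitting, is the $L$-group of a quasi-split group $G^s$.
\item[(b)] Every component of $Z_\phi$ contains an elliptic element. The square of an elliptic element is central.
\item[(c)] Call $v\in Z_\phi$ \emph{special} if it lies in one factor, is not central, and has central square. In case (1) of Theorem \ref{thm:main}, there is a special element.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the unitary cases need an argument. A component of $s$ in a factor $\SL_{2n}$ is conjugate to its inverse, hence to some $\diag(a_1,\dots,a_n,a_n^{-1},\dots,a_1^{-1})$. Since $\sigma$ acts trivially on every root space that it stabilizes, it preserves a pinning of $\hat G_s$.

(b) In the given component, choose a semisimple $s$ with $\dim\hat G_s$ maximal. The torus $A=(Z(\hat G_s)^\Gamma)^\circ$ lies in $Z_\phi^\circ$. If a root $\beta$ of $\hat G$ were nontrivial on $A$, we could solve $\beta(sa)=1$ with $a\in A$, and then $\hat G_{sa}\supsetneq\hat G_s$. So $A$ is central, that is, $s$ is elliptic. An elliptic element has central component in a split factor of type $A$. In the other factors its eigenvalues on the standard representation are $\pm1$, since any other eigenvalue would make $A$ noncentral.

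(c) If $Z_\phi=Z(\hat G)^\Gamma$, then $\phi$ is discrete and $|\Pi_\phi(G)|=1$. So by \eqref{eq:Zphi}, some factor contains a noncentral semisimple $s\in Z_\phi$. We define $v$ on the eigenspaces of $s$ in the standard representation. In split type $A$, take a scalar multiple of the involution that is $-1$ on exactly one eigenspace. Otherwise let $a\neq1$ be an eigenvalue. If $s$ has an eigenvalue other than $a^{\pm1}$, let $v$ be $-1$ on the eigenspaces of $a^{\pm1}$ and $1$ on the rest. If not, let $v$ be $\pm\sqrt{-1}$ on the two eigenspaces. In every case $v\in Z(\hat G_s)^\Gamma\subset Z_\phi$.
\end{proof}

We always conjugate $(\phi,s)$ as in (a). Then $\phi$ is also a parameter of $G^s$, and the inclusion ${}^LG^s\subset{}^LG$ is the natural embedding used in \cite{WZ}.

\subsection{The local Langlands conjecture}\label{sec:llc}
We assume the following for the quasi-split groups that occur; see \cite{Ka} and \cite[\S2.3]{WZ}. There is a bijection $\pi\mapsto\chi_\pi$ from $\Pi_\phi=\bigsqcup_{\alpha\in H^1(F,G)}\Pi_\phi(G_\alpha)$ to the irreducible representations of $S_\phi$. For $\pi\in\Pi_\phi(G_\alpha)$, the group $Z(\hat G)^\Gamma$ acts on $\chi_\pi$ by the Kottwitz character $\langle\alpha,\cdot\rangle$. The members of $\Pi_\phi$ share a central character $\chi_\phi$. Put
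$$\theta_{\alpha,s}=\sum_{\pi\in\Pi_\phi(G_\alpha)}\tr\chi_\pi(s)\,\theta_\pi,\qquad\theta_\phi^G=\theta_{1,1}.$$
\begin{itemize}
\item[(L1)] The character $\theta^G_\phi$ is stable. For each Whittaker datum, $\Pi_\phi(G)$ has exactly one generic member, and $\chi_\pi$ is one-dimensional for it.
\item[(L2)] For semisimple $s\in Z_\phi$, $G'=G^s$ and strongly regular $x\in G_\alpha(F)$,
$$D^G(x)^{1/2}\theta_{\alpha,s}(x)=\langle\alpha,z\rangle\sum_y\Delta(y,x)\,D^{G'}(y)^{1/2}\theta_\phi^{G'}(y).$$
Here $y$ runs over the stable classes of $G'(F)$ related to $x$, and $\langle\alpha,z\rangle$ is the Kottwitz sign of $G_\alpha$ \cite{Ko2}.
\item[(L3)] If $f:G_1\to G_2$ has central kernel and abelian cokernel, then $\theta_\phi^{G_2}\circ f=\theta^{G_1}_{{}^Lf\circ\phi}$ (compare \cite[10.3]{Bo}). The correspondence respects products, and it is the usual one for tori, general linear groups and classical groups.
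\end{itemize}
For $\theta=\theta_\phi^G$ and a rational class $\lambda$, we write $C^G_\phi(\lambda,t)=C_\theta(j(t))$. Regular germs at $1$ count Whittaker models \cite[Proposition 4.8.1]{BP2}, so (L1) gives $C_\phi^G(1)=1$. By (L3), the restriction of $\chi_\phi$ to the connected center is given by the image of $\phi$ in ${}^LG/\hat G_{der}$. In particular, the central characters for $G$ and $G^s$ agree on $Z_G(F)$.

In (L2), $\Delta$ is the Whittaker-normalized transfer factor without the term $\Delta_{IV}$. We use only two general properties of it \cite{LS,Ka}; for the second, see also \cite[Lemma 1.1.4]{KMSW} and its proof.
\begin{itemize}
\item[(T1)] Let $x'$ be a stable conjugate of $x\in T(F)$ in any pure inner form. Then $\Delta(y,x')=\Delta(y,x)\langle\mathrm{inv}(x,x'),s_{y,x}\rangle^{\pm1}$, where $s_{y,x}\in\hat T^\Gamma$ is the transport of $s$. The exponent is a matter of convention.
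\item[(T2)] Let $M'$ be a Levi subgroup of $G'$, and let $M$ be the Levi subgroup of $G$ such that ${}^LM$ is the centralizer of $(Z(\hat M')^\Gamma)^\circ$. On related elements of $M'(F)$ and $M(F)$, the factor $\Delta$ equals the transfer factor for $(M',M)$.
\end{itemize}

\subsection{The multiplicity formula}\label{sec:mult}
The multiplicity formula asserts that $m(\pi)=m_{geom}(\theta_\pi)$ for tempered $\pi$, on each pure inner form $(G_\alpha,H_\alpha)$ with $\alpha\in H^1(F,H)$. (For $F=\BR$ and Models 3 and $3'$, this includes the quaternionic forms of every signature.) The functionals $m_{geom}$ are written out in \cite[\S\S4.1, 5.1, 5.2, 5.4, 6.1, 7.1, 7.2]{WZ}. We need only their sum over $\alpha$, which we now state.

Let $j:S\to H$ be an embedding of an anisotropic torus whose centralizer $L$ in $G$ is quasi-split, and let $\lambda$ be its class in $G$. Twisting by $c\in H^1(F,S)$ gives an embedding $j_c:S\to H_c\subset G_c$ with the same centralizer $L$. Put $\delta_S=D^G/(D^H)^2$ on $S(F)$. For virtual characters $\theta_\alpha$ of the groups $G_\alpha(F)$,
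\begin{equation}\label{eq:mult}
\sum_\alpha m_{geom}(\theta_\alpha)=\sum_{(S,\lambda)}\frac{w_S}{|H^1(F,S)|}\int_{S(F)}\sum_{c\in H^1(F,S)}C_{\theta_c}(j_c(t))\,\delta_S(t)^{-1/2}\,dt,
\end{equation}
where the $w_S$ are constants and $(S,\lambda)$ runs over the following list.
\begin{itemize}
\item \emph{Rank 0.} $S=1$ and $w_S=1$.
\item \emph{Rank 1.} $S=K^1$ for any $K$, and $\lambda$ is any rational class sending a fixed generator of $X_*(S)$ to a weight of $V$. Here $w_S=1$ and $\delta_S=\delta$.
\item \emph{Rank 2, in Model 2.} $S=E^1\times E^1$, and $\lambda$ sends the two generators to $e_1+e_2+f_1$ and $e_1$. Here $w_S=4$ and $\delta_S(t_1,t_2)=\delta(t_1)\delta(t_2)$.
\item \emph{Rank 2, in Models 3 and $3'$.} For each ordered pair of quadratic extensions, $S=\{(t_1,t_2)\in K_1^\times\times K_2^\times:Nt_1=Nt_2\}/\GL_1$. It is embedded as $(t_1,t_2,t_2;t_1,t_2)$ in Model 3 and as $(t_1,t_2;t_1;t_2)$ in Model $3'$. The constant $w_S$ and the function $\delta_S$ are the same in both models.
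\item \emph{Rank 3, in Models 2 and 3.} $S$ runs over the stable classes of elliptic maximal tori of $H$. In Model 2, $X_*(S)$ is spanned by $e_1+f_1$, $e_2+f_2$, $e_3$, $e_4$.
\end{itemize}
To compare with \cite{WZ}: the embeddings listed there, taken over all $\alpha$, are the twists $j_c$. There are two of them in rank 1. In rank 2 there are four, or two if $K_1\neq K_2$. In rank 3 this is the usual description of a stable class. The torus called $T_0'$ in \cite[\S5.1]{WZ} accounts for our two classes $\pm e_1$.

Each integral means the limit as $r\to0^+$ of the integral with $\delta_S^{r-1/2}$ in place of $\delta_S^{-1/2}$. This plays no role, since we only compare integrands. The formula for Model $2'$ involves one regular germ rather than the average. We apply it only to stable characters, whose regular germs at a point are all equal.

We note two properties of the list. If $S\neq1$, then $X_*(S)$ contains a weight of $V$. Moreover:
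\begin{itemize}
\item[(F)] For each factor $\hat G_i$, the image of $X_*(S)$ in the weight lattice of $\hat G_i$ is spanned, up to $W$, by a set of fundamental weights.
\end{itemize}
In rank 1, a weight of $V$ restricts to $0$ or to a minuscule weight. In rank 2, the image is $\langle\varpi_1,\varpi_2\rangle$ for $\SL_4$ and $\langle\varpi_1,\varpi_3\rangle$ for $\Spin_7$. In all other cases it is the whole weight lattice.

\subsection{The epsilon factor}\label{sec:eps}
The weights of $V$ have multiplicity one. In the unitary cases, $\sigma$ fixes the highest weight vector of $\wedge^2\otimes\std_2$ or $\wedge^3$, and it interchanges $\std_4$ and $\std_4^\vee$. The $\sigma$-fixed weights form one orbit under the Weyl group of $\Sp_4\times\SL_2$ or $\Sp_6$. So $\sigma$ acts trivially on each weight line that it stabilizes.

Let $G'=G^s$, and let $Y\subset V$ be a self-dual subrepresentation of ${}^LG'$. Its weights $\mu$ are cocharacters of $G'$. Put $\kappa_Y=\prod\mu(-1)$, with one factor for each pair $\pm\mu$, and let $4n_Y$ be the number of weights moved by $\sigma$. For every $Y$ that we meet, $\kappa_Y$ is central in $G'$ and $n_Y$ is an integer. Define
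$$\ve_\phi(Y)=\epsilon(\tfrac12,Y\circ\phi)\,\chi_\phi(\kappa_Y)\,\eta(-1)^{n_Y}\in\{\pm1\}.$$
This is multiplicative in $Y$. Call $Y$ \emph{hyperbolic} if $Y=P\oplus P^\vee$ for a representation $P$ of ${}^LG'$. In that case $\det P$ defines a central cocharacter of $G'$ with value $\kappa_Y$ at $-1$, and $\det P(\sigma)=(-1)^{n_Y}$. Hence
$$\epsilon(\tfrac12,Y\circ\phi)=\det(P\circ\phi)(-1)=\chi_\phi(\kappa_Y)\,\eta(-1)^{n_Y},$$
so $\ve_\phi(Y)=1$.

For the irreducible $Y$ that occur, adding up half of the weights gives the following values.
\begin{itemize}
\item For $\wedge^2\otimes\std_2$, $\kappa_Y=(-I_4,I_2)$, and $n_Y=1$ in the unitary case.
\item For the representation $\Ind\,\std_n$ of ${}^L\RU_n$, with $n=2$ or $4$, $\kappa_Y=-I_n$ and $n_Y=n/2$.
\item For the other irreducible $V$ in Table \ref{tab:models}, and for the triple products of Section \ref{sec:small}, $\kappa_Y=1$. Here $n_Y=3$ in Model 5, $n_Y=1$ for the twisted triple product, and $n_Y=0$ otherwise.
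\end{itemize}
Inserting these in the decompositions of Sections \ref{sec:rank1}--\ref{sec:GU} gives exactly the signs prescribed in \cite[\S2.5]{WZ}. In Model 1, $\chi_\phi(\kappa_V)$ is the root number of $\std_4\oplus\std_4^\vee$.

\section{The endoscopic relation}\label{sec:endo}

Let $v\in Z_\phi$ be semisimple, and put $G'=G^v=G^{zv}$, with Weyl group $W'$. By \eqref{eq:mult},
\begin{equation}\label{eq:sum}
\sum_{\pi\in\Pi_\phi}\tr\chi_\pi(zv)\,m(\pi)=\sum_{(S,\lambda)}w_S\int_{S(F)}A_v(t)\,\delta_S(t)^{-1/2}\,dt,
\end{equation}
where $A_v(t)$ is the average of $C_{\theta_{c,zv}}(j_c(t))$ over $c\in H^1(F,S)$.

Fix $(S,\lambda)$ and identify $S$ with $j(S)$. Let $L$ be its centralizer, and $T$ a maximal torus of a Borel $F$-subgroup of $L$. The class of $T\subset G$ is a $W$-torsor of isomorphisms $\iota:X_*(T)\to X$. Let $\CO$ be the set of the elements
$$u=\iota^*(v)\in\hat T=\Hom(X_*(T),\BC^\times).$$
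The stabilizer of $v$ in $W$ is $W'$. So $W'\iota\mapsto u$ is a $\Gamma$-equivariant bijection onto $\CO$ from the classes $T\to G'$ contained in the class of $T\subset G$. For $u\in\CO^\Gamma$, choose an $F$-embedding $i_u:T\to G'$ in the corresponding class. Finally, put
$$\CU=\{u\in\CO^\Gamma:u\text{ is trivial on }X_*(S)\}.$$

\begin{prop}\label{prop:key}
\begin{enumerate}
\item[(a)] For any $v$,
$$A_v(t)=\frac1{|W_L^\Gamma|}\lim_{x\in T(F),\ x\to t}\ \sum_{u\in\CU}\Delta(i_u(x),x)\,D^{G'}(i_u(x))^{1/2}\,\theta_\phi^{G'}(i_u(x)).$$
\item[(b)] If $v$ has finite order and lies in one factor, then
$$A_v(t)=\sum_{\lambda'}C_\phi^{G'}(\lambda',t).$$
Here $\lambda':S\to G'$ runs over the rational classes contained in $\lambda$ such that $v$ is trivial on $\lambda'(X_*(S))$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $x\in T(F)$ be strongly regular. The stable classes of $G'(F)$ related to $x$ are those of the $i_u(x)$, $u\in\CO^\Gamma$, and each occurs once. A cocycle $c$ of $S$ is central in $L$. So $x$ also defines an element $x_c\in G_c(F)$, and $\mathrm{inv}(x,x_c)$ is the image of $c$. By (T1), applied with $s=zv$,
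$$\langle c,z\rangle\,\Delta(i_u(x),x_c)=\langle c,u\rangle^{\pm1}\Delta(i_u(x),x).$$
As $S$ is anisotropic, $H^1(F,S)$ is dual to the finite group $\hat S^\Gamma$. Hence the average of $\langle c,u\rangle$ over $c$ is $1$ for $u\in\CU$ and $0$ otherwise. Now average (L2) over $c$ and apply \eqref{eq:germ}.

(b) The group $W_L$ is the pointwise stabilizer of $X_*(S)$. So the classes $\lambda':S\to G'$ contained in $\lambda$ correspond to the $W_L$-orbits in $\CO$. Those in the statement correspond to the $\Gamma$-stable orbits whose elements are trivial on $X_*(S)$. The set $\CU$ is the union of the fixed points of these orbits. Fix such an orbit $\Omega$, with class $\lambda'$.

\emph{Step 1: $\Omega^\Gamma$ is nonempty and lies in $(\hat T^\Gamma)^\circ$.} Let $\hat G_i$ be the factor containing $v$, and let $Q\subset X_*(\hat T)$ be the lattice spanned by the roots of $L$ that belong to this factor. Since $\hat G_i$ is simply connected, (F) shows that $\Omega\subset Q\otimes\BC^\times$. The group $\Gamma$ preserves the positive roots of $L$. So it permutes a basis of $Q$, and $(Q\otimes\BC^\times)^\Gamma$ is connected. It also preserves the closed fundamental alcove in $Q\otimes\BR$. This alcove contains exactly one point $\xi$ with $\exp(2\pi\sqrt{-1}\,\xi)\in\Omega$. As $\Omega$ is $\Gamma$-stable, $\xi$ is fixed.

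\emph{Step 2: $\Delta(i_u(x),x)=1$ for $u\in\Omega^\Gamma$.} Let $M'$ be the centralizer in $G'$ of the maximal split subtorus of $i_u(T)$. We may take $M'$ standard. Let $M$ be as in (T2). The coroots of $M$, viewed in $X_*(T)$, are those with $\Gamma$-average zero. They are trivial on $(\hat T^\Gamma)^\circ$, hence on $u$, so they are coroots of $G'$. Thus $\hat M=\hat M'$. By our choice of ${}^LG'$, the map ${}^LM'\to{}^LM$ is then the identity, and the transfer factor for $(M',M)$ is $1$ on the diagonal. By (T2), $\Delta(i_u(x),x_0)=1$ for some stable conjugate $x_0\in G(F)$ of $x$. The class $\mathrm{inv}(x,x_0)$ pairs trivially with $u$ by Step 1, and with $z$ because it dies in $H^1(F,G)$. Now apply (T1).

\emph{Step 3: counting.} Let $u\in\Omega^\Gamma$, and let $L'$ be the centralizer of $i_u(S)$ in $G'$. Its roots inherit a $\Gamma$-stable positive system from $L$, so $i_u(T)$ lies in a Borel $F$-subgroup of $L'$. By Step 2 and \eqref{eq:germ}, the summand of $u$ in (a) tends to $|W_{L'}^\Gamma|\,C_\phi^{G'}(\lambda',t)$. On the other hand, $\Omega\simeq W_L/W_{L'}$. Each coset has a unique element that takes the positive roots of $L'$ to positive roots of $L$, so each $\Gamma$-stable coset has a fixed element. Hence $|\Omega^\Gamma|\,|W_{L'}^\Gamma|=|W_L^\Gamma|$ for every $u\in\Omega^\Gamma$, and $\Omega$ contributes $C_\phi^{G'}(\lambda',t)$.
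\end{proof}

\begin{cor}\label{cor:one}
The packet $\Pi_\phi$ has a unique distinguished member. It has multiplicity one and corresponds to a character $\omega_\phi$ of $S_\phi$. If $\zeta\in Z(\hat G)^\Gamma$ acts trivially on $V$, then $\omega_\phi(\zeta)=1$.
\end{cor}

\begin{proof}
Take $v=z\zeta$. It equals $-1$ on every weight of $V$, so $\CU$ is empty for $S\neq1$. The term $S=1$ of \eqref{eq:sum} is $C_\phi^G(1)=1$. For $\zeta=1$ this says that $\sum_\pi\dim(\chi_\pi)m(\pi)=1$, which gives the first two assertions. For general $\zeta$ it gives the third.
\end{proof}

The left side of \eqref{eq:sum} is therefore $\omega_\phi(zv)$. For a representation $Y$ of ${}^LG'$, define
$$J_\phi(Y)=\sum_K\sum_{\lambda'}\int_{K^1}C_\phi^{G'}(\lambda',t)\,\delta(t)^{-1/2}\,dt,$$
where $\lambda':K^1\to G'$ runs over the rational classes that send the generator to a weight of $Y$. For $v$ as in Proposition \ref{prop:key}(b), we obtain
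\begin{equation}\label{eq:main}
\omega_\phi(zv)=1+J_\phi(V^v)+(\text{terms of rank 2 and 3}).
\end{equation}
The last terms exist only in Models 2, 3 and $3'$, and they too are given by Proposition \ref{prop:key}(b).

Outside Model 2, the nontrivial pure inner forms of $(G,H)$ have Kottwitz sign $-1$. So Conjecture \ref{conj:weak} says that $\omega_\phi(z)=\ve_\phi(V)$.

\section{The smaller models}\label{sec:small}

Let $(G_0,V_0)$ be one of the smaller models, or one of the following pairs:
\begin{itemize}
\item $(\SO_6\times\SO_3,\std_6\otimes\std_2)$, or $(\RU_n,\Ind\,\std_n)$ with $n=2$ or $4$;
\item the \emph{triple product} $(\GL_2^3/\GL_1,\std_2^{\otimes3})$;
\item the \emph{twisted triple product} $((\mathrm{Res}_{E/F}\GL_2\times\GL_2)/\GL_1,\mathrm{Asai}\otimes\std_2)$.
\end{itemize}
For Model 4 we take $G_0=(\GL_6\times\GL_1)/\GL_1$, following Remark \ref{rmk:hyp}(b). Put $G_0^\flat=G_0$ if $G_0=\RU_n$, and let $G_0^\flat$ be the derived group otherwise. Then $V_0$ is a representation of ${}^LG_0^\flat$. The definitions of $J$ and $\ve$ apply to these pairs without change.

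\begin{defn}
A representation $Y$ of ${}^LG'$ is \emph{of type} $(G_0,V_0)$ if $Y\simeq V_0\circ{}^Lf$ for a homomorphism $f:G_0^\flat\to G'$ with finite kernel and normal image.
\end{defn}

Except for $\SO_6\times\SO_3$ and Model 8, $V_0$ is faithful on the dual group of $G_0^\flat$. So the type can be read off from the image of ${}^LG'$ in $\GL(Y)$. For Model 8, the dual group of $G_0^\flat$ is the quotient of $\Spin_8\times\Spin_3$ by the diagonal $\{\pm1\}$.

\begin{lemma}\label{lem:type}
Let $Y$ be of type $(G_0,V_0)$. There is a tempered parameter $\phi_0$ of $G_0$ that induces the parameter ${}^Lf\circ\phi$ of $G_0^\flat$. For any such $\phi_0$ and any rational class $\lambda:S\to G_0^\flat$,
$$C_\phi^{G'}(f\circ\lambda,t)=C_{\phi_0}^{G_0}(\lambda,t),\qquad J_\phi(Y)=J_{\phi_0}(V_0),\qquad\ve_\phi(Y)=\ve_{\phi_0}(V_0).$$
\end{lemma}

\begin{proof}
Parameters lift through an extension by a central torus \cite[Th\'eor\`eme 8.1]{La}, and an unramified twist makes the lift tempered. Choose a connected normal subgroup $G_1\subset G'$ such that $G_0^\flat\times G_1\to G'$ is an isogeny. By (L3), $\theta_\phi^{G'}$ pulls back to the product of the restriction of $\theta_{\phi_0}^{G_0}$ with some $\theta_{\phi_1}^{G_1}$. The first identity follows from \eqref{eq:germ} and $C_{\phi_1}^{G_1}(1)=1$. The other two follow because $f$ matches the weights, their Weyl orbits and the central characters.
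\end{proof}

\begin{prop}\label{prop:known}
The identity $1+J_\phi(Y)=\ve_\phi(Y)$ holds in the following cases.
\begin{enumerate}
\item[(a)] $Y$ is hyperbolic, or zero.
\item[(b)] $Y$ has the type of a smaller model other than $3'$, for which the multiplicity formula and Conjecture \ref{conj:weak} hold.
\item[(c)] $Y$ is of type $\SO_6\times\SO_3$, $\RU_2$ or $\RU_4$.
\item[(d)] $Y$ is a triple product, or $F$ is $p$-adic and $Y$ is a twisted triple product.
\item[(e)] $G'=G$ is as in Model 1 or 2, $Y=\wedge^2\otimes\std_2$, and $\chi_\phi=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $Y=P\oplus P^\vee$. The set of weights of $P$ is stable under $W'$ and $\Gamma$, and it is disjoint from its negative. Since some element of $\Gamma$ acts by $-1$ on $X_*(K^1)$, no class is rational. So $J_\phi(Y)=0$, while $\ve_\phi(Y)=1$.

In (b)--(d), Lemma \ref{lem:type} lets us assume that $(G',Y)=(G_0,V_0)$. Then (b) is \eqref{eq:main} for the smaller model, with $v=1$.

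(c) Consider the Bessel models for $\SO_6\times\SO_3$ and for $\RU_n\times\RU_1$, with the trivial character of $\RU_1$. Their multiplicity formulas \cite{W1,Lu,BP2} say that the total multiplicity of the packet on the quasi-split pair is $1+\frac12J_\phi(Y)$. The tempered Gan--Gross--Prasad conjecture, proved in \cite{W2,CL,BP1,X}, says that this multiplicity is $\frac12(1+e)$, where
$$e=\epsilon(\tfrac12,M\otimes N)\det M(-1),\qquad\text{respectively}\qquad e=\epsilon(\tfrac12,M,\psi_0).$$
Here $M$ and $N$ are the standard representations attached to $\phi$, and $\psi_0$ is a nontrivial character of $E/F$. In the first case $e=\ve_\phi(Y)$ by definition. In the second, inductivity and change of additive character give $\epsilon(\frac12,\Ind\,M)=\eta(-1)^{n/2}\chi_\phi(-I_n)\,e$, so again $e=\ve_\phi(Y)$.

(d) Let $B=F^3$ or $E\times F$, and let $\Pi$ be the representation of $\GL_2(B)$ attached to $\phi$. Let $D$ be the quaternion division algebra, and $\Pi^D$ the Jacquet--Langlands transfer of $\Pi$ to $(D\otimes B)^\times$, or zero if there is none. Prasad's theorem \cite{P1,P2,P3,PSP,Lo} states that $\dim\Hom_{D^\times}(\Pi^D,\BC)=\frac12(1-\ve_\phi(Y))$. On the diagonal torus $K^\times/F^\times\simeq K^1$ we have $D^{G_0}=\delta^3$ and $\theta_{\Pi^D}=-\theta_\Pi$. The Weyl integration formula gives
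\begin{equation}\label{eq:triple}
J_\phi(Y)=\sum_K\int_{K^1}\delta(t)\,\theta_\Pi(t)\,dt=-2\int_{D^\times/F^\times}\theta_{\Pi^D}(h)\,dh.
\end{equation}
The last integral is $\dim\Hom_{D^\times}(\Pi^D,\BC)$. For $B=F^3$ this holds because $\Pi^D$ is finite-dimensional. For $B=E\times F$ it is the multiplicity formula of \cite[\S4.5]{WZ1}.

(e) Since $Z_G$ is a torus and $\chi_\phi=1$, the parameter $\phi$ comes from the adjoint group $G_{ad}$. By (L3) we may replace $G$ by $G_{ad}$. The isogeny $\SO_6\times\SO_3\to G_{ad}$ then reduces the claim to (c).
\end{proof}

\section{The proof of Theorem \ref{thm:main} for Models 1 and 4--9}\label{sec:rank1}

We first show that every special element $v$ satisfies
\begin{equation}\label{eq:special}
\omega_\phi(zv)=\ve_\phi(V^v).
\end{equation}
By \eqref{eq:main}, the left side is $1+J_\phi(V^v)$. So it suffices to see that Proposition \ref{prop:known} applies to $V^v$.

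As $V$ is irreducible and self-dual, $v^2$ acts on it by $\pm1$. If it acts by $-1$, then $V^v=0$. The cases in which it acts by $1$ are found as follows.
\begin{itemize}
\item In $\SL_{2m}$, $v$ is a multiple of $\diag(I_{2m-k},-I_k)$, and $v^2$ acts on $\wedge^m$ by $(-1)^k$.
\item In $\Spin_n$, $v$ may lift $\diag(I_{n-2k},-I_{2k})$. Then $v^2$ acts on spinors by $(-1)^k$. Each eigenspace is the tensor product of a spin or half-spin representation of $\Spin_{n-2k}$ with a half-spin representation of $\Spin_{2k}$.
\item In $\Spin_{4m}$, $v$ may also lift $\sqrt{-1}\,\diag(I_{2m},-I_{2m})$. A half-spin representation restricts to $\SL_{2m}$ as the sum of the even, or of the odd, exterior powers. Then $v^2$ acts by $1$ exactly when $\wedge^m$ occurs.
\end{itemize}
Table \ref{tab:branch} records the result. Where type 8 appears, $\hat G_v$ is $(\Spin_8\times\Spin_3)/\{\pm1\}$ or $(\Spin_8\times\Spin_4)/\{\pm1\}$, so it does map onto the dual group of $G_0^\flat$. Every numbered type in the table is a smaller model of the model in its row. This proves \eqref{eq:special}.

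\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Model & centralizer of $v$ in its factor & types of the two eigenspaces\\ \hline
1 & $A_1\times A_1\subset A_3$ & triple product, hyperbolic\\
4 & $A_3\times A_1\subset A_5$ & 1, hyperbolic\\
5 & $A_3\times A_1\subset A_5$ & $2'$, $\RU_4$\\
6 & $B_3\times D_2\subset B_5$ & 7, 7\\
6 & $B_1\times D_4\subset B_5$ & 8, 8\\
7 & $B_1\times D_2\subset B_3$ & two triple products\\
8 & $D_2\times D_2\subset D_4$ & two triple products\\
8 & $A_3\subset D_4$ & 1, hyperbolic\\
9 & $D_4\times D_2\subset D_6$ & 8, 8\\
9 & $A_5\subset D_6$ & 4, hyperbolic\\ \hline
\end{tabular}
\medskip
\caption{}\label{tab:branch}
\end{table}

The factor containing $v$ has a $\Gamma$-fixed central element $\zeta$ that acts on $V$ by $-1$. By Corollary \ref{cor:one}, $\omega_\phi(z\zeta)=1$. So \eqref{eq:special}, applied to $\zeta v$, gives
\begin{equation}\label{eq:minus}
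\omega_\phi(v)=\ve_\phi(V^{v=-1})\qquad\text{for every special }v.
\end{equation}
In case (1) of the theorem a special $v$ exists, by Lemma \ref{lem:dual}(c). Dividing \eqref{eq:special} by \eqref{eq:minus}, we get
\begin{equation}\label{eq:weak}
\omega_\phi(z)=\ve_\phi(V^v)\,\ve_\phi(V^{v=-1})=\ve_\phi(V).
\end{equation}
The last equality also holds when $v^2$ acts by $-1$, since $V$ is then hyperbolic for ${}^LG^v$. In case (2), $\omega_\phi(z)=\ve_\phi(V)$ by \eqref{eq:main} and Proposition \ref{prop:known}(e).

Now let $s\in Z_\phi$ be elliptic. Its component in a factor $\SL_2$ is central. By \eqref{eq:Zphi} and Lemma \ref{lem:dual}(b), $s$ is therefore $1$, $z$ or special, up to a central element acting trivially on $V$. Hence $\omega_\phi(s)=\ve_\phi(V^{s=-1})$. Every component of $Z_\phi$ contains such an $s$, so $\omega_\phi$ is quadratic, and Conjecture \ref{conj:main} holds. \qed

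\section{The model $(\GSp_6\times\GSp_4,(\GSp_4\times\GSp_2)^0)$}\label{sec:GSp}

Write the weights of $V$ as $(x_1,x_2,x_3;y_1,y_2)$, with all coordinates $\pm\frac12$. The classes of rank 2 and 3 are given by
$$(a,b)\mapsto(a,b,b;a,b),\qquad(a,b,c)\mapsto(a,b,c;a,b).$$
In both cases $X_*(S)$ is generated by weights of $V$. So a class $\lambda'$ occurs in \eqref{eq:main} only if its image lies in the span of the weights of $V^v$.

We prove \eqref{eq:special} for a special $v$. If $V^v=0$, both sides are $1$. Otherwise, by the list in Section \ref{sec:rank1}, there are two possibilities up to conjugacy.

\emph{(i) $v\in\Spin_5$, and $V^v$ is given by $y_1=y_2$.} No class of rank 2 or 3 satisfies this equation. Thus $\omega_\phi(zv)=1+J_\phi(V^v)$. Since $V^v$ is of type 7, Proposition \ref{prop:known}(b) applies.

\emph{(ii) $v\in\Spin_7$, and $V^v$ is given by $x_2=x_3$.} Then $V^v$ is of type $3'$. No class of rank 3 satisfies the equation. In rank 2, the maps that do are
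$$(a,b)\mapsto(\pm a,\pm(b,b);w(a,b)),\qquad w\in W(B_2).$$
They form one $W'$-orbit, which is the image under $f$ of the rank 2 class of Model $3'$. The two models have the same $w_S$ and $\delta_S$. By Lemma \ref{lem:type}, formula \eqref{eq:main} for $(\phi,v)$ agrees term by term with formula \eqref{eq:main} for $(\phi_0,1)$ in Model $3'$. The weak conjecture for Model $3'$ now gives
$$\omega_\phi(zv)=\omega_{\phi_0}(z)=\ve_{\phi_0}(V_0)=\ve_\phi(V^v).$$

Formulas \eqref{eq:minus} and \eqref{eq:weak} follow as before. Let $s\in Z_\phi$ be elliptic. Modulo $Z^0$, write $s=s_1s_2$ with $s_1\in\Spin_7$ and $s_2\in\Spin_5$. Each $s_i$ is central or special, and $s_2^2=1$. Hence
$$\omega_\phi(s)=\epsilon(\tfrac12,V^{s_1=-1}\circ\phi)\,\epsilon(\tfrac12,V^{s_2=-1}\circ\phi),$$
all the correcting signs being trivial. If $s_1^2=1$, the joint eigenspaces of $s_1$ and $s_2$ are symplectic and have root numbers $\pm1$. So the product is the root number of $V^{s=-1}$. If $s_1^2=-1$, then $V^{s_1=-1}=V^{s=-1}=0$, and $s_1$ splits $V^{s_2=-1}$ as $P\oplus P^\vee$. Here $\det P=1$, because $\hat G_s/Z^0$ is semisimple. So the product is $1$. In both cases $\omega_\phi(s)=\ve_\phi(V^{s=-1})$. \qed

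\section{The model $(\GU_4\times\GU_2,(\GU_2\times\GU_2)^0)$}\label{sec:GU}

By \eqref{eq:Zphi} we may work in $\SL_4\times\SL_2$. Put $z_1=(I_4,-I_2)$ and $z_2=(-I_4,I_2)$, so that $z=z_1z_2$. Their $(-1)$-eigenspaces are $V_1=\wedge^2\otimes\std_2$ and $V_2=\Ind\,\std_4$. Every class of rank 2 or 3 contains a weight of $V_1$ and a weight of $V_2$. So \eqref{eq:main}, with $v=z_2$ and $v=z_1$, and Proposition \ref{prop:known}(c) give
\begin{equation}\label{eq:center}
\omega_\phi(z_1)=1+J_\phi(V_1),\qquad\omega_\phi(z_2)=1+J_\phi(V_2)=\ve_\phi(V_2).
\end{equation}

\subsection{Reduction to one sign}\label{sec:onesign}
Suppose that $Z_\phi$ contains $v_0=(\diag(-1,1,1,-1),I_2)$. Then $G'=G^{v_0}$ is the quotient of $(\GU_2\times\GU_2)^0\times\GU_2$ by the diagonal center. We let the second $\GU_2$ be the one that carries $e_2$ and $e_3$. Consider the following subrepresentations of $V$:
\begin{itemize}
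\item $Y_1=V_1^{v_0}$, with weights $\pm(e_2+e_3+f_k)$, of type $\RU_2$;
\item $Y_2=V_2^{v_0}$, with weights $\pm e_2,\pm e_3$, of type $\RU_2$;
\item $Y_3=V_1^{v_0=-1}$, a triple product.
\end{itemize}

Apply \eqref{eq:main} to $v_0$. No class of rank 3 occurs, since $X_*(S)$ maps onto the weight lattice of $\SL_4$. In rank 2 there is one class, namely $\lambda'=(e_2+e_3+f_1,e_2)$. It is the product of two rank 1 classes under the homomorphism $\RU_2\times\RU_2\to G'$ attached to $Y_1$ and $Y_2$. By the proof of Lemma \ref{lem:type}, $C_\phi^{G'}(\lambda',(t_1,t_2))$ is the product of the two rank 1 germs. Each $J_\phi(Y_i)$ is a sum of two equal integrals, and $w_S=4$. So the rank 2 term is $J_\phi(Y_1)J_\phi(Y_2)$, and
\begin{equation}\label{eq:product}
\omega_\phi(zv_0)=(1+J_\phi(Y_1))(1+J_\phi(Y_2))=\ve_\phi(Y_1)\,\ve_\phi(Y_2).
\end{equation}

Up to conjugacy, the noncentral elliptic elements are $zv_0$ and $z_2v_0=z_1\cdot zv_0$. Their $(-1)$-eigenspaces are $Y_1\oplus Y_2$ and $Y_3\oplus Y_2$, and $V_1=Y_1\oplus Y_3$. By \eqref{eq:center} and \eqref{eq:product}, Conjecture \ref{conj:main} for any $\phi$ is thus equivalent to
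\begin{equation}\label{eq:goal}
\omega_\phi(z_1)=\ve_\phi(V_1).
\end{equation}
If $\chi_\phi=1$, this is Proposition \ref{prop:known}(e). That proves case (2) of the theorem.

\subsection{The parabolic cases}
In case (1) there is a special element $v$. If $v\in\SL_2$, then $Z_\phi$ contains a maximal torus of $\SL_2$. So $z_1\in Z_\phi^\circ$ and $V_1$ is hyperbolic for ${}^LG^v$, and both sides of \eqref{eq:goal} are $1$.

Suppose that $v=(\sqrt{-1}\,\diag(I_2,-I_2),I_2)$. Then $Z_\phi^\circ$ contains the torus $\{\diag(aI_2,a^{-1}I_2)\}$, hence also $v$ and $z_2$. The space $V^v\subset V_1$ is a twisted triple product, and its complement in $V_1$ is hyperbolic. No class of rank 2 or 3 occurs in \eqref{eq:main}, since $V_2^v=0$. For $p$-adic $F$, Proposition \ref{prop:known}(d) gives
$$\omega_\phi(z_1)=\omega_\phi(zv)=1+J_\phi(V^v)=\ve_\phi(V^v)=\ve_\phi(V_1).$$
For $F=\BR$, every parameter of $\GL_2(\BC)$ factors through the diagonal torus, so $Z_\phi$ also contains a conjugate of $v_0$.

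Every other special element is conjugate to $v_0$. It remains to treat the case $v_0\in Z_\phi$.

\subsection{The endoscopic case}\label{sec:linear}
By \cite{La} and (L3), $\theta_\phi^{G'}$ is the restriction of the character of a tempered representation $\pi_1\otimes\pi_2\otimes\pi_3$ of $\GU_2(F)^3$ that is trivial on the diagonal $E^\times$. Conversely, every such triple arises from some $\phi$. The sign $\ve_\phi(Y_2)$ depends only on $\pi_2$. By \eqref{eq:product}, the identity \eqref{eq:goal} is equivalent to the vanishing of
$$R(\pi_1,\pi_2,\pi_3)=\omega_\phi(z_2v_0)-\ve_\phi(Y_2)\,\ve_\phi(Y_3).$$

\begin{lemma}\label{lem:linear}
For fixed $\pi_2$, the number $R(\pi_1,\pi_2,\pi_3)$ is a linear function of the restriction of the product $\theta_{\pi_1}\theta_{\pi_3}$ to the regular elliptic set of $\GU_2(F)$.
\end{lemma}

\begin{proof}
We compute $\omega_\phi(z_2v_0)$ from \eqref{eq:sum} with $v=z_1v_0$. This element does not lie in one factor, so only part (a) of Proposition \ref{prop:key} applies to it. There are three kinds of terms.

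First, let $S$ have rank 0, or rank 1 with a weight of $V_2$. Then $z_1$ is trivial on $X_*(S)$, so $\langle c,z_1\rangle=1$ for $c\in H^1(F,S)$, and $A_v=A_{v_0}$. These terms add up to $1+J_\phi(Y_2)=\ve_\phi(Y_2)$.

Next, let $S$ have rank 2, or rank 1 with a weight of $V_1$. We claim that $\CU$ is empty. Choose coordinates on $T$ such that $\mu=e_1+e_2+f_1\in X_*(S)$ and $e_3-e_4$ is a coroot of $L$. Choose $\gamma\in\Gamma$ that is nontrivial on $E$ and satisfies $\gamma\mu=-\mu$. It sends each $e_k$ to some $-e_l$, and it preserves the index set $\{3,4\}$. Since $T$ lies in a Borel $F$-subgroup of $L$, $\gamma$ cannot send $e_3-e_4$ to its negative. So $\gamma e_3=-e_4$, and $(e_3+e_4)(u)=1$ for every $u\in\CO^\Gamma$. As $\mu=-(e_3+e_4+f_2)$ and $f_2(u)=-1$, we get $\mu(u)=-1$. This proves the claim, and these terms vanish.

Finally, let $S$ have rank 3. An element $u\in\CO$ is trivial on $e_1+f_1$, $e_2+f_2$, $e_3$ and $e_4$ only if $u=(\diag(-1,-1,1,1),-I_2)$. Write $t=(h_1,h_2)\in S(F)$, where $h_1$ is the component that also maps to the second factor of $G$. Then $i_u(t)$ is stably conjugate to $(h_1,h_2,h_1)$. By Proposition \ref{prop:key}(a),
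$$A_v(t)=k(t)\,\theta_{\pi_1}(h_1)\,\theta_{\pi_3}(h_1)\,\theta_{\pi_2}(h_2)$$
with a function $k$ that does not depend on $\phi$. So the sum $\Lambda$ of the rank 3 terms is linear in the required sense.

Altogether $\omega_\phi(z_2v_0)=\ve_\phi(Y_2)+\Lambda$. By Proposition \ref{prop:known}(d), $R=\Lambda-\ve_\phi(Y_2)J_\phi(Y_3)$. By \eqref{eq:triple}, $J_\phi(Y_3)$ is linear in the same sense.
\end{proof}

We have $\GU_2(F)=(\GL_2(F)\times E^\times)/F^\times$, and its inner form $(D^\times\times E^\times)/F^\times$ is compact modulo its center. The transfers $\pi_1^D$ and $\pi_3^D$ are finite-dimensional or zero. Decompose
$$\pi_1^D\otimes\pi_3^D=\bigoplus_k\tau_k^D,$$
where the $\tau_k$ are discrete series of $\GU_2(F)$. Let $\mathrm{St}$ be the discrete series whose transfer is the trivial representation. On the elliptic set $\theta_\pi=-\theta_{\pi^D}$, and hence
$$\theta_{\pi_1}\theta_{\pi_3}=\sum_k\theta_{\tau_k}\theta_{\mathrm{St}}.$$
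Each $\tau_k\otimes\pi_2\otimes\mathrm{St}$ is trivial on the diagonal $E^\times$. So Lemma \ref{lem:linear} gives
$$R(\pi_1,\pi_2,\pi_3)=\sum_kR(\tau_k,\pi_2,\mathrm{St}).$$
The center of $G$ is the image of the center of the last $\GU_2$, which acts trivially on $\mathrm{St}$. So the packets on the right have trivial central character, and every summand vanishes by Section \ref{sec:onesign}. This proves \eqref{eq:goal} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
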